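\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\title{Sharp Hardy--Sobolev--Maz'ya inequalities\\ in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that in every open subset of $\R^3$ the Sobolev inequality keeps its
best constant when the Hardy term $\pi^{-2}\int u^2R^{-2}dx$ is added, $R$ being
the harmonic radius. The constant $\pi^{-2}$ is sharp, even without the Sobolev
term. This gives the conformally invariant Hardy--Sobolev--Maz'ya inequality for
general domains that Benguria, Frank and Loss asked for. The same term can be
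added to every Hardy inequality of $\R^3$ with a nonnegative weight. In all
dimensions $n\geq3$ we obtain a Hardy--Sobolev--Maz'ya inequality in arbitrary
open sets, with a capacitary radius and the best Hardy constant.
\end{abstract}

\section{Introduction}

If $\Omega\subset\R^n$ is convex and $d(x)$ is the distance from $x$ to
$\partial\Omega$, then Hardy's inequality
\[
 \int_\Omega|\nabla u|^2dx\geq\frac14\int_\Omega\frac{u^2}{d^2}\,dx,
 \qquad u\in C_0^\infty(\Omega),
\]
holds with the sharp constant $\frac14$. Since the work of Brezis and Marcus
\cite{BM}, much effort has gone into finding the terms that can be added to its
right hand side.

Let $n\geq3$ and $2^*=\frac{2n}{n-2}$, and let
$S_n=\frac{n(n-2)}4|\Sp^n|^{2/n}$ be the best constant in the Sobolev inequality
$\|\nabla u\|_2^2\geq S_n\|u\|_{2^*}^2$. Maz'ya \cite{Maz} showed that in the
half-space $\R^n_+=\{x_1>0\}$ one can add the critical Sobolev norm:
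\begin{equation}\label{maz}
 \int_{\R^n_+}|\nabla u|^2dx\geq\frac14\int_{\R^n_+}\frac{u^2}{x_1^2}\,dx
 +C_n\Big(\int_{\R^n_+}|u|^{2^*}dx\Big)^{\frac2{2^*}},
 \qquad u\in C_0^\infty(\R^n_+).
\end{equation}
The best constant satisfies $C_n<S_n$ for $n\geq4$ \cite{TT}, whereas Benguria,
Frank and Loss \cite{BFL} found that $C_3=S_3$. Filippas, Tertikas and Tidblom
\cite{FTT} determined which combinations of inverse square distances to a flag
of subspaces may replace the potential in \eqref{maz}, and when the Sobolev term
survives. For smooth bounded convex domains the analogue of \eqref{maz} is due to
Filippas, Maz'ya and Tertikas \cite{FMT}. Frank and Loss \cite{FL} proved it with
a constant depending only on $n$, and in any domain provided $d$ is replaced by
the mean distance of Davies \cite{Dav}. Their argument does not give the best
Sobolev constant.

In a general domain there is no Hardy inequality with $d$, and finding the
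appropriate form of \eqref{maz} was posed as an open problem in \cite{BFL}. In
view of the conformal invariance of \eqref{maz}, it was suggested there that
$2x_1$ should be replaced by the harmonic or the hyperbolic radius $R$ of the
domain (see \cite{BF}), and it was asked for which domains
\begin{equation}\label{bfl}
 \int_\Omega|\nabla u|^2dx\geq\int_\Omega\frac{u^2}{R^2}\,dx
 +C_n\Big(\int_\Omega|u|^{2^*}dx\Big)^{\frac2{2^*}},
 \qquad u\in C_0^\infty(\Omega).
\end{equation}
If the Green function of $\Omega$ is a multiple of $|x-z|^{2-n}-h(x,z)$, the
harmonic radius is $h(x,x)^{-1/(n-2)}$. It equals $2x_1$ in the half-space and
$1-|x|^2$ in the unit ball.

A related problem of Maz'ya \cite[Problem 8]{Maz75} asks for a Hardy inequality
in arbitrary domains with the capacitary distance
\begin{equation}\label{dalpha}
 d_\alpha(x)=\inf\big\{\ell>0:\ \capa(\overline{B_\ell(x)}\setminus\Omega)
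 \geq\alpha\capa\overline{B_\ell(x)}\big\},\qquad 0<\alpha<1.
\end{equation}
It was recently solved by Chen, Xiao, Yang, Yuan and Zhang \cite{CXYYZ}, by means
of the killed Brownian semigroup and Maz'ya's isocapacitary criterion. Other
orders and exponents, with the optimal dependence on $\alpha$, are treated in
\cite{CFXYYZ}, and further capacitary Hardy inequalities in arbitrary open sets
are due to Hara \cite{Hara}. To our knowledge, these works neither identify a
best constant nor add a Sobolev term to an inequality with best constant. Sharp
Hardy weights in general domains can be built from a Green function with a fixed
pole \cite{DFP}, but they are critical, so that nothing can be added to them.

In this work we prove Hardy--Sobolev--Maz'ya inequalities with sharp constants,
under no assumption on the open set $\Omega\subset\R^n$. For $x\in\Omega$ we
define a radius $R_\Omega(x)\in(0,\infty]$ by
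\begin{equation}\label{defR}
 \frac1{R_\Omega(x)}=\inf_\eta\ \frac1{|\Sp^{n-1}|}
 \int_\Omega\frac{|\nabla\eta(z)|^2}{|z-x|^{n-1}}\,dz ,
\end{equation}
where $\eta$ runs over the Lipschitz functions with compact support in $\Omega$
and $\eta(x)=1$. At the center of a ball, $R_\Omega$ is the radius of the ball.
For $n=3$ it is exactly the harmonic radius; see Lemma \ref{lemR}. We set
\[
 \gamma_n=\frac{\Gamma(\frac{n-1}2)}{\sqrt\pi\,\Gamma(\frac n2)},
 \qquad\text{so that}\quad\gamma_3=\frac2\pi .
\]
Our first result is the following.

\medskip\noindent
\textbf{Theorem A} (\textbf{Hardy--Sobolev--Maz'ya inequality in open sets})\\
{\it Let $n\geq3$.

\noindent{\bf i)} For any open set $\Omega\subset\R^n$ and any
$u\in C_0^\infty(\Omega)$,
\begin{equation}\label{A}
 \int_\Omega|\nabla u|^2dx\geq\frac{\gamma_n^2}4\int_\Omega\frac{u^2}{R_\Omega^2}\,dx
 +\frac{S_n}4\Big(\int_\Omega|u|^{2^*}dx\Big)^{\frac2{2^*}}.
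\end{equation}
{\bf ii)} If $\Omega=\{x_1^2+x_2^2>1\}$, the constant $\gamma_n^2/4$ cannot be
increased, even when the Sobolev term is dropped.}
\medskip

For $n\geq4$ the full constant $S_n$ is impossible in \eqref{A}, already in a
ball, by the result of Brezis and Nirenberg \cite{BN}. We do not claim that
$S_n/4$ is optimal. In three dimensions, on the contrary, the sharp Hardy term
can be added at no cost. This is our main result.

\medskip\noindent
\textbf{Theorem B} (\textbf{Best constants in three dimensions})\\
{\it Let $\Omega\subset\R^3$ be any open set and $R_\Omega$ its harmonic radius.

\noindent{\bf i)} For any $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{B1}
 \int_\Omega|\nabla u|^2dx\geq\frac1{\pi^2}\int_\Omega\frac{u^2}{R_\Omega^2}\,dx
 +S_3\Big(\int_\Omega u^6dx\Big)^{\frac13}.
\end{equation}
In the class of all open sets neither constant can be increased, even when the
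other term is dropped.

\noindent{\bf ii)} More generally, let $V\geq0$ be any measurable function such
that
\begin{equation}\label{V}
 \int_{\R^3}|\nabla\varphi|^2dx\geq\int_{\R^3}V\varphi^2dx,
 \qquad\varphi\in C_0^\infty(\R^3).
\end{equation}
Then for any $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{B2}
 \int_\Omega|\nabla u|^2dx\geq
 \int_\Omega\Big(\frac1{\pi^2R_\Omega^2}+V\Big)u^2dx .
\end{equation}}

Thus \eqref{bfl} is false in general, but for $n=3$ and the harmonic radius it
becomes true in every open set once the coefficient $1$ is replaced by
$\pi^{-2}$. No other case of \eqref{bfl} can be repaired in this way. With the
hyperbolic radius, or with the harmonic radius and $n\geq4$, no positive
coefficient works for all domains; see the end of Section 5. This is why we use
\eqref{defR} in higher dimensions.

The Hardy constants above are dictated by thin obstacles and not by flat
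boundaries. In particular, our theorems do not contain \eqref{maz}. They do
contain the inequality with $d_\alpha$, with an explicit constant and a Sobolev
term (Corollary \ref{corcap}). We also show that $R_\Omega$ gives a sharp lower
bound for the first Dirichlet eigenvalue (Theorem \ref{eig}).

The proofs do not start from an explicit supersolution, as those of \cite{FTT}
do. We work instead with the square root of the Dirichlet Laplacian
$-\Delta_\Omega$ and with the function
\begin{equation}\label{kappa}
 \kappa_\Omega(x)=\frac1{2\sqrt\pi}\int_0^\infty
 \big(1-(e^{t\Delta_\Omega}1)(x)\big)\frac{dt}{t^{3/2}},
\end{equation}
which is formally $(-\Delta_\Omega)^{1/2}1$. A short argument shows that
$-\Delta_\Omega\geq\frac14\kappa_\Omega^2$. The link with the geometry is the
following pointwise estimate.

\medskip\noindent
\textbf{Theorem C} {\it Let $\Omega\subset\R^n$, $n\geq3$, be a bounded smooth
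open set. Then
\[
 \kappa_\Omega(x)\geq\frac{\gamma_n}{R_\Omega(x)},\qquad x\in\Omega .
\]}

For Theorem B we prove the same estimate on the cylinder $\R\times\Sp^2$ and then
average over conformal maps.

Section 2 contains the results on the square root of the Laplacian, including
Theorem C. Theorems A and B are proved in Sections 3 and 4, and Section 5 is
devoted to further properties of $R_\Omega$. All functions are real valued.

\section{The square root of the Dirichlet Laplacian}

We first collect the elementary properties of $R_\Omega$. Write
\[
 E_x[\eta]=\int\frac{|\nabla\eta(z)|^2}{|z-x|^{n-1}}\,dz .
\]
The Cauchy--Schwarz inequality along the rays issuing from $x$ gives
\begin{equation}\label{ray}
 \int_{\Sp^{n-1}}|\eta(x+r\theta)-\eta(x)|^2d\theta\leq rE_x[\eta],\qquad r>0 .
\end{equation}
The function $1/R_\Omega$ is upper semicontinuous, because
$E_x[\eta]/\eta(x)^2$ is continuous in $x$ where $\eta\neq0$.

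\begin{lemma}\label{lemR}
(i) We have $R_\Omega\geq d$. If $\Omega'\subset\Omega$ then
$R_{\Omega'}\leq R_\Omega$, and if $\Omega_j\uparrow\Omega$ then
$R_{\Omega_j}\uparrow R_\Omega$.

\noindent
(ii) If $\Omega$ is bounded, the infimum in \eqref{defR} may be taken over all
Lipschitz functions on $\overline\Omega$ with $\eta(x)=1$ and $\eta=0$ on
$\partial\Omega$.

\noindent
(iii) If $n=3$, then $R_\Omega$ is the harmonic radius. If
$I(x)=a+\frac{x-a}{|x-a|^2}$ with $a\notin\Omega$, then
$R_{I\Omega}(Ix)=|x-a|^{-2}R_\Omega(x)$.
\end{lemma}

\begin{proof}
For the first claim of (i) take $\eta=(1-|z-x|/\ell)_+$ with $\ell<d(x)$. The
other two follow from the definition. For (ii) replace $\eta$ by
$(\eta-\eps)_+/(1-\eps)$.

To identify $R_\Omega$ in (iii) we may assume, by exhaustion, that $\Omega$ is
bounded, smooth and connected. Let $r=|z-x|$ and $\eta_0(z)=1-rh(x,z)$. This
function is admissible in the sense of (ii). Since $\eta_0/r$ and $1/r$ are
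harmonic, $\mathrm{div}(r^{-2}\nabla\eta_0)=0$ in $\Omega\setminus\{x\}$.
Integrating by parts outside a small ball around $x$, we find for any admissible
$\eta$ that
\[
 \int_\Omega r^{-2}\nabla\eta_0\cdot\nabla\eta\,dz=4\pi h(x,x).
\]
Hence $E_x[\eta]\geq E_x[\eta_0]=4\pi h(x,x)$. The transformation rule follows by
a change of variables in \eqref{defR}, using
\begin{equation}\label{inv}
 |Ix-Iz|=\frac{|x-z|}{|x-a|\,|z-a|}.
\end{equation}
\end{proof}

By (i), in proving \eqref{A}, \eqref{B1} or \eqref{B2} for a given $u$ we may
replace $\Omega$ by a bounded smooth open subset containing the support of $u$.

In the rest of this section $M$ is either $\R^n$, $n\geq3$, or the cylinder
$\R\times\Sp^2\subset\R^4$, in which case $n=3$. Gradients and integrals are those
of $M$, and $\Omega\subset M$ is a bounded smooth open set. We write
$T_t=e^{t\Delta_\Omega}$ and $D=(-\Delta_\Omega)^{1/2}$, and we define
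$\kappa=\kappa_\Omega$ by \eqref{kappa}. For $\varphi\in C_0^\infty(\Omega)$ we
have $\|D\varphi\|_2=\|\nabla\varphi\|_2$ and
\begin{equation}\label{sub}
 D\varphi=\frac1{2\sqrt\pi}\int_0^\infty(\varphi-T_t\varphi)\frac{dt}{t^{3/2}} .
\end{equation}
The integral converges uniformly, since
$|\varphi-T_t\varphi|\leq t\|\Delta\varphi\|_\infty$. If
$\chi\in C_0^\infty(\Omega)$ and $0\leq\chi\leq1$, then $0\leq\kappa\leq D\chi$ on
the set $\{\chi=1\}$. Hence $\kappa$ is locally bounded. Moreover, by dominated
convergence,
\begin{equation}\label{chi}
 D\chi_j(x)\to\kappa(x)\qquad\text{if}\quad
 \chi_j\in C_0^\infty(\Omega),\quad 0\leq\chi_j\uparrow1,\quad\chi_j(x)=1 .
\end{equation}

\begin{lemma}\label{lemH}
For any $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{H}
 \int_\Omega|\nabla u|^2\geq\frac14\int_\Omega\kappa^2u^2
 +\int_\Omega\Big|Du-\frac12\kappa u\Big|^2 .
\end{equation}
\end{lemma}

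\begin{proof}
Expanding the inequality $T_t[(u-u(x))^2](x)\geq0$ we get
\[
 2u(u-T_tu)\geq\big(u^2-T_t(u^2)\big)+(1-T_t1)u^2 .
\]
Therefore, by \eqref{sub},
\begin{equation}\label{CC}
 2uDu\geq D(u^2)+\kappa u^2 .
\end{equation}
This is the C\'ordoba--C\'ordoba inequality \cite{CC} as derived for the Dirichlet
Laplacian by Constantin and Ignatova \cite{CI}, with the last term retained.

We claim that for $\varphi\in C_0^\infty(\Omega)$ the function $\kappa D\varphi$
is integrable and
\begin{equation}\label{orth}
 \int_\Omega\kappa\,D\varphi=0 .
\end{equation}
Let $D_\eps$ be the bounded self-adjoint operator obtained by integrating over
$t>\eps$ in \eqref{sub}. Then $\kappa_\eps:=D_\eps1$ increases to $\kappa$ as
$\eps\downarrow0$. For $v$ in the domain of $D$ the spectral theorem gives
\[
 \int_\Omega\kappa_\eps v=\int_\Omega D_\eps v\longrightarrow\int_\Omega Dv .
\]
The operator $D^{-1}=\pi^{-1/2}\int_0^\infty T_t\,t^{-1/2}dt$ is bounded and
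preserves positivity. With $v=D^{-1}1\geq0$, monotone convergence yields
$\int_\Omega\kappa D^{-1}1=|\Omega|<\infty$. We next take $v=D\varphi$. Since
$|D\varphi|=|D^{-1}\Delta\varphi|\leq\|\Delta\varphi\|_\infty D^{-1}1$, dominated
convergence yields $\int_\Omega\kappa D\varphi=-\int_\Omega\Delta\varphi=0$. This
proves the claim.

Multiplying \eqref{CC} by $\kappa$ and using \eqref{orth} with $\varphi=u^2$, we
obtain $\int\kappa uDu\geq\frac12\int\kappa^2u^2$. Expanding the square in
\eqref{H} completes the proof.
\end{proof}

We now fix $x\in\Omega$. Let $\rho(z)$ be the distance from $z\in M$ to $x$ in the
ambient Euclidean space. It is smooth away from $x$, and $|\nabla\rho|\leq1$. If
$p_t$ is the heat kernel of $M$, the Poisson kernel of $M\times(0,\infty)$ with
pole at $x$ is
\begin{equation}\label{PM}
 P_M(z,s)=\frac s{2\sqrt\pi}\int_0^\infty e^{-s^2/4t}p_t(x,z)\frac{dt}{t^{3/2}} .
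\end{equation}
We shall compare it with
\[
 P(z,s)=\frac{c_n\,s}{(\rho(z)^2+s^2)^{\frac{n+1}2}},\qquad
 c_n=\frac{\Gamma(\frac{n+1}2)}{\pi^{\frac{n+1}2}} .
\]
Note that $c_n|\Sp^{n-1}|=(n-1)\gamma_n$.

\begin{lemma}\label{lemS}
Suppose that $P_M\geq P$. Then
\[
 \kappa(x)\geq\frac{c_n}{n-1}\,\inf_\eta\int_\Omega\frac{|\nabla\eta|^2}{\rho^{\,n-1}},
\]
where $\eta$ is Lipschitz on $\overline\Omega$, $\eta(x)=1$ and $\eta=0$ on
$\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\Omega)$, with $0\leq\chi\leq1$ and $\chi(x)=1$. By
\eqref{chi} it suffices to prove the same lower bound for $D\chi(x)$. We set
\[
 U(z,s)=(e^{-sD}\chi)(z),\qquad(z,s)\in Q:=\Omega\times(0,\infty).
\]
The eigenfunction expansion of $\chi$ shows that $U$ is smooth on $\overline Q$
and that $U$ and its derivatives decay exponentially as $s\to\infty$. The function
$U$ is harmonic, it vanishes on $\partial\Omega\times[0,\infty)$, and
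$0\leq U\leq1$. We write $\nabla U=(\nabla_zU,U_s)$.

\medskip\noindent
{\bf Step 1.} We first show that
\begin{equation}\label{s1}
 D\chi(x)\geq\int_QP\,|\nabla U|^2 .
\end{equation}
Extend $U$ by zero and let $\Theta=\frac12(1-U^2)$. This is a nonnegative $C^1$
function on $M\times[0,\infty)$, and $-\Delta\Theta=|\nabla U|^2\mathbf 1_Q$ in the
sense of distributions. A nonnegative superharmonic function dominates the Green
potential of its Riesz measure. Hence, for $\sigma>0$,
\[
 \Theta(x,\sigma)\geq\int_Q\bigg(\int_0^\infty p_t(x,z)\,
 \frac{e^{-(s-\sigma)^2/4t}-e^{-(s+\sigma)^2/4t}}{\sqrt{4\pi t}}\,dt\bigg)
 |\nabla U|^2dz\,ds .
\]
We divide by $\sigma$ and let $\sigma\to0$. Since $\Theta(x,0)=0$ and
$\Theta_s(x,0)=D\chi(x)$, Fatou's lemma gives
$D\chi(x)\geq\int_QP_M|\nabla U|^2$, and \eqref{s1} follows.

\medskip\noindent
{\bf Step 2.} We rewrite the integral in \eqref{s1} by means of an identity of
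Rellich type. The vector field
\[
 \mathbf F=\Big(U_s\nabla_zU,\ \tfrac12\big(U_s^2-|\nabla_zU|^2\big)\Big)
\]
is bounded and divergence free. Its normal component vanishes on
$\partial\Omega\times(0,\infty)$, because $U_s=0$ there. Let
\[
 Y=-\frac2{n-1}\,sP,\qquad Z=\rho^2+s^2 .
\]
The function $Y$ vanishes for $s=0$, $z\neq x$. Moreover
$|Y|\leq CZ^{(1-n)/2}$ and $|\nabla Y|\leq CZ^{-n/2}$. Since $Q$ has dimension
$n+1$, the singularity at $(x,0)$ does not contribute when we integrate by parts,
and so
\begin{equation}\label{rel}
 \int_Q\nabla Y\cdot\mathbf F=0 .
\end{equation}
Set
\[
 \lambda=\frac s\rho,\qquad A=\frac{n+1}{n-1}\,\frac{\rho^2}Z\,P .
\]
From $(sP)_s=\big(2-(n+1)s^2/Z\big)P$ and
$\nabla_zP=-(n+1)P\rho\nabla\rho/Z$ we get
\[
 P-\tfrac12Y_s=A,\qquad\nabla_zY=2\lambda A\nabla\rho,\qquad
 P+\tfrac12Y_s=\lambda^2A+\frac{n-3}{n-1}P .
\]
Since $n\geq3$ and $|\nabla\rho|\leq1$, it follows that
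\begin{align}
 P|\nabla U|^2+\nabla Y\cdot\mathbf F
 &=A\big(|\nabla_zU|^2+2\lambda U_s\nabla\rho\cdot\nabla_zU+\lambda^2U_s^2\big)
   +\frac{n-3}{n-1}PU_s^2\nonumber\\
 &\geq A\,|\nabla_zU+\lambda U_s\nabla\rho|^2 .\label{sq}
\end{align}

\medskip\noindent
{\bf Step 3.} For fixed $\lambda>0$ we restrict $U$ to the cone $s=\lambda\rho$:
\[
 \eta_\lambda(z)=U(z,\lambda\rho(z)).
\]
This function is Lipschitz, equals $1$ at $x$ and vanishes on $\partial\Omega$. Its
gradient is $\nabla_zU+\lambda U_s\nabla\rho$. We combine \eqref{s1}, \eqref{rel}
and \eqref{sq} and change variables from $s$ to $\lambda$, to obtain
\[
 D\chi(x)\geq\frac{c_n}{n-1}\int_0^\infty
 \frac{(n+1)\lambda}{(1+\lambda^2)^{\frac{n+3}2}}
 \bigg(\int_\Omega\frac{|\nabla\eta_\lambda|^2}{\rho^{\,n-1}}\bigg)d\lambda .
\]
The weight in $\lambda$ has integral one, and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem C]
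For $M=\R^n$ we have $P_M=P$ and $\rho=|z-x|$. Lemmas \ref{lemS} and
\ref{lemR}(ii) give
\[
 \kappa_\Omega(x)\geq\frac{c_n}{n-1}\,\frac{|\Sp^{n-1}|}{R_\Omega(x)}
 =\frac{\gamma_n}{R_\Omega(x)} .\qedhere
\]
\end{proof}

\section{Hardy--Sobolev--Maz'ya inequalities in open sets}

The Sobolev term in Theorem A comes from the last integral in \eqref{H}.

\begin{proof}[Proof of Theorem A, part (i)]
We may assume that $\Omega$ is bounded and smooth. By Lemma \ref{lemH} and Theorem
C it is enough to prove that
\begin{equation}\label{rem}
 \Big\|Du-\frac12\kappa u\Big\|_2\geq\frac{n-1}4|\Sp^n|^{1/n}\|u\|_{2^*},
\end{equation}
since the square of this constant exceeds $S_n/4$.

Let $p_t^\Omega$ be the kernel of $T_t$ and
$J=\frac1{2\sqrt\pi}\int_0^\infty p_t^\Omega\,t^{-3/2}dt$, so that
$0\leq J(x,y)\leq c_n|x-y|^{-n-1}$. By \eqref{sub}, for $f,g\in C_0^1(\Omega)$,
\begin{equation}\label{form}
 \int_\Omega fDg=\frac12\iint J(x,y)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)\,dx\,dy
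 +\int_\Omega\kappa fg .
\end{equation}
We take
\[
 p=\frac{2(n-1)}{n-2},\qquad v=|u|^{p/2}\in C_0^1(\Omega),
\]
and use the elementary inequality of Stroock and Varopoulos,
\[
 (a-b)\big(|a|^{p-2}a-|b|^{p-2}b\big)\geq\frac{4(p-1)}{p^2}
 \big(|a|^{p/2}-|b|^{p/2}\big)^2,
\]
which follows from the Cauchy--Schwarz inequality for $\int_b^a|t|^{p/2-1}dt$.
Here $\frac{4(p-1)}{p^2}=\frac{n(n-2)}{(n-1)^2}\geq\frac12$. Thus \eqref{form}
gives
\[
 \int_\Omega|u|^{p-2}u\Big(Du-\frac12\kappa u\Big)\geq\frac12\int_\Omega vDv
 \geq\frac12\int_{\R^n}v\,(-\Delta)^{1/2}v .
\]
The second inequality follows from \eqref{sub}, because $v\geq0$ and
$p_t^\Omega\leq p_t$. The sharp Sobolev inequality for $(-\Delta)^{1/2}$
\cite[Theorem 8.4]{LL} states that
\[
 \int_{\R^n}v\,(-\Delta)^{1/2}v\geq\frac{n-1}2|\Sp^n|^{1/n}
 \Big(\int_{\R^n}|v|^{\frac{2n}{n-1}}\Big)^{\frac{n-1}n}.
\]
Since $\frac{pn}{n-1}=2(p-1)=2^*$, the Cauchy--Schwarz inequality now yields
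\[
 \Big(\int|u|^{2^*}\Big)^{\frac12}\Big\|Du-\frac12\kappa u\Big\|_2
 \geq\frac{n-1}4|\Sp^n|^{1/n}\Big(\int|u|^{2^*}\Big)^{\frac{n-1}n},
\]
which is \eqref{rem}.
\end{proof}

We next show that the Hardy constant is the best possible.

\begin{proof}[Proof of Theorem A, part (ii)]
Write $x=(x',x'')\in\R^2\times\R^{n-2}$ and $\Omega_a=\{|x'|>a\}$, so that
$\Omega=\Omega_1$.

\medskip\noindent
{\bf Step 1.} We claim that
\begin{equation}\label{tube}
 \liminf_{|x'|\to\infty}\frac{|x'|\ln|x'|}{R_\Omega(x)}\geq\frac1{\gamma_n}.
\end{equation}
By symmetry and scaling, $R_\Omega(x)=|x'|R_{\Omega_a}(e_1)$ with $a=1/|x'|$.
Consider a sequence $a\to0$ and functions $\eta_a$ admissible for
$R_{\Omega_a}(e_1)$. We must bound $\ln(1/a)E_{e_1}[\eta_a]$ from below, and we may
assume that this quantity stays bounded. Then $E_{e_1}[\eta_a]\to0$, so that
$\eta_a\to1$ in $H^1_{\rm loc}(\R^n)$ by \eqref{ray}. Hence, for fixed
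$\delta,N>0$, the traces of $\eta_a$ on $\{|z'|=\delta,\ |z''|<N\}$ tend to $1$ in
$L^2$.

Since $\eta_a=0$ for $|z'|\leq a$,
\[
 \eta_a(\delta e^{i\theta},z'')^2\leq\ln\frac\delta a
 \int_a^\delta|\nabla\eta_a(re^{i\theta},z'')|^2\,r\,dr .
\]
For $|z'|\leq\delta$ we have $|z-e_1|^2\leq(1+\delta)^2+|z''|^2$. Integrating in
$\theta$ and $z''$ we therefore get
\[
 \liminf_{a\to0}\ \ln\frac1a\,E_{e_1}[\eta_a]\geq
 2\pi\int_{|z''|<N}\big((1+\delta)^2+|z''|^2\big)^{\frac{1-n}2}dz'' .
\]
As $\delta\to0$ and $N\to\infty$, the right hand side tends to
$2\pi^{\frac{n+1}2}/\Gamma(\frac{n-1}2)=|\Sp^{n-1}|/\gamma_n$. This proves
\eqref{tube}.

\medskip\noindent
{\bf Step 2.} Suppose that $\int|\nabla u|^2\geq c\int u^2R_\Omega^{-2}$ on
$C_0^\infty(\Omega)$, with $c>0$, and let $\eps>0$. We use the test functions
\begin{equation}\label{test}
 u(x)=\phi(\ln|x'|)\,\zeta(x''/N),\qquad
 \phi\in C_0^\infty(t_0,\infty),\quad0\neq\zeta\in C_0^\infty(\R^{n-2}),
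\end{equation}
and let $N\to\infty$. If $t_0$ is large enough, \eqref{tube} gives
\[
 \int\phi'(t)^2dt\geq\frac{(1-\eps)c}{\gamma_n^2}\int\frac{\phi(t)^2}{t^2}\,dt .
\]
By dilation this holds for all $\phi\in C_0^\infty(0,\infty)$. The best constant in
the one dimensional Hardy inequality is $\frac14$, so $c\leq\gamma_n^2/4$.
\end{proof}

\noindent
{\bf Remark.} By Lemma \ref{lemR}(i), the constant $\gamma_n^2/4$ is also the best
one valid for all bounded smooth domains. In view of Lemma \ref{lemH}, the constant
in Theorem C is then sharp as well.

\section{Best constants in three dimensions}

To apply Lemma \ref{lemS} on the cylinder we need a lower bound for its Poisson
kernel. The bound involves the chordal distance, which is smaller than the geodesic
one, so it does not follow from the usual comparison theorems.

\begin{lemma}\label{lemP}
If $M=\R\times\Sp^2$, then $P_M\geq P$.
\end{lemma}

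\begin{proof}
Let $G$ be the Green function of the six dimensional manifold
$\R^3\times M=\R^4\times\Sp^2$ with pole at $(0,x)$. We denote points of this
manifold by $(\xi,\omega)$ and, after a translation, the pole by $(0,\omega_0)$. Set
\[
 b=|\omega-\omega_0|^2\in[0,4],\qquad Z=|\xi|^2+b,\qquad q=\frac bZ\in[0,1].
\]
Since $\frac s{2\sqrt\pi}t^{-3/2}=4\pi s\,(4\pi t)^{-3/2}$, formula \eqref{PM} says
that $P_M(z,s)=4\pi s\,G(se,z)$, where $e\in\R^3$ is a unit vector. At this point
$Z=s^2+\rho(z)^2$. As $c_3=\pi^{-2}$, we have to prove that
\begin{equation}\label{G}
 4\pi^3G\geq Z^{-2}.
\end{equation}
We use the function
\[
 H=\frac1{Z^2}+\frac{(1-q)(1+2q)}{12Z}+\frac{q^3(1-q)^2}{24}.
\]
It satisfies $H\geq Z^{-2}$ and tends to zero at infinity. At the pole, both $Z^2H$
and $4\pi^3Z^2G$ tend to $1$. Suppose we know that $H$ is subharmonic away from the
pole. The maximum principle then gives $H\leq(1+\eps)4\pi^3G+\eps$ for every
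$\eps>0$, and \eqref{G} follows.

It remains to compute $\Delta H$. From $b=2-2\,\omega\cdot\omega_0$ we get
\[
 \Delta b=4-2b,\quad|\nabla b|^2=\nabla b\cdot\nabla Z=4b-b^2,\quad
 \Delta Z=12-2b,\quad|\nabla Z|^2=4Z-b^2 .
\]
Hence, for integers $j,k\geq0$,
\[
 \Delta\frac{b^j}{Z^k}=\frac{b^j}{Z^k}
 \Big(\frac{4j^2}b+\frac{4k(k-2-2j)}Z-j(j+1)+2k(j+1)q-k(k+1)q^2\Big).
\]
In particular,
\begin{align*}
 \Delta Z^{-2}&=(4q-6q^2)Z^{-2},\\
 \Delta Z^{-1}&=-4Z^{-2}+(2q-2q^2)Z^{-1},\\
 \Delta(qZ^{-1})&=(4-16q)Z^{-2}+(-2q+8q^2-6q^3)Z^{-1},\\
 \Delta(q^2Z^{-1})&=(16q-36q^2)Z^{-2}+(-6q^2+18q^3-12q^4)Z^{-1}.
\end{align*}
When these are combined the terms in $Z^{-2}$ cancel, and we find
\[
 \Delta\Big(\frac1{Z^2}+\frac{1+q-2q^2}{12Z}\Big)=\frac{q^2(1-q)(3-4q)}{2Z}.
\]
The cases $j=k=3,4,5$ give
\[
 \Delta\big(q^3(1-q)^2\big)=\frac{q^2(1-q)}Z
 \Big(4(9-38q+35q^2)-b(1-q)(12-40q+30q^2)\Big).
\]
Altogether,
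\[
 \Delta H=\frac{q^2(1-q)}{6Z}
 \Big(18-50q+35q^2-\frac b4(1-q)(12-40q+30q^2)\Big).
\]
For fixed $q$ the last bracket is affine in $b$, so it suffices to check its sign
for $b=0$ and $b=4$. For $b=0$ it is positive, since $50^2<4\cdot18\cdot35$. For
$b=4$ it equals
\[
 6+2q-35q^2+30q^3=\frac58(4q-3)^2(3q+1)+\frac{q+3}8>0 .
\]
Thus $\Delta H\geq0$.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem B]
We first prove part (ii).

\medskip\noindent
{\bf Step 1.} Let $\Omega\subset\R^3$ be bounded and smooth, and let
$y\notin\overline\Omega$. We claim that
\begin{equation}\label{one}
 \int_\Omega\frac{|\nabla w|^2}{|x-y|}\,dx\geq
 \frac1{\pi^2}\int_\Omega\frac{w^2}{R_\Omega^2\,|x-y|}\,dx,
 \qquad w\in C_0^\infty(\Omega).
\end{equation}
We may take $y=0$. The map $x\mapsto(\ln|x|,x/|x|)$ identifies
$\R^3\setminus\{0\}$, endowed with the metric $g=|x|^{-2}dx^2$, with
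$M=\R\times\Sp^2$. We have
\[
 dv_g=|x|^{-3}dx,\qquad|\nabla_gw|_g^2\,dv_g=|x|^{-1}|\nabla w|^2dx .
\]
Since $t^2\leq e^t+e^{-t}-2$, the chordal distance from $x$ satisfies
\[
 \rho(z)^2=\ln^2\frac{|z|}{|x|}+\Big|\frac z{|z|}-\frac x{|x|}\Big|^2
 \leq\frac{|z|}{|x|}+\frac{|x|}{|z|}-\frac{2\,z\cdot x}{|z||x|}
 =\frac{|z-x|^2}{|z||x|}.
\]
Hence every function $\eta$ as in Lemma \ref{lemS} satisfies
\[
 \int_\Omega\frac{|\nabla_g\eta|_g^2}{\rho^2}\,dv_g\geq|x|\,E_x[\eta]
 \geq\frac{4\pi|x|}{R_\Omega(x)} .
\]
Let $\kappa_g$ be the function \eqref{kappa} of $\Omega$, regarded as a subset of
$M$. By Lemmas \ref{lemS} and \ref{lemP},
\[
 \kappa_g(x)\geq\frac1{2\pi^2}\cdot\frac{4\pi|x|}{R_\Omega(x)}
 =\frac{2|x|}{\pi R_\Omega(x)} .
\]
Lemma \ref{lemH} gives
$\int|\nabla_gw|_g^2\,dv_g\geq\frac14\int\kappa_g^2w^2dv_g$, and \eqref{one}
follows.

\medskip\noindent
{\bf Step 2.} Let now $\Omega$ be any open set and $y\neq a$ any two points of
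$\R^3$. We claim that
\begin{equation}\label{two}
 \int_\Omega\frac{|\nabla w|^2}{|x-y||x-a|}\,dx\geq
 \frac1{\pi^2}\int_\Omega\frac{w^2}{R_\Omega^2\,|x-y||x-a|}\,dx,
 \qquad w\in C_0^1(\Omega).
\end{equation}
Assume first that $w\in C_0^\infty(\Omega\setminus\{y,a\})$, and choose a smooth
open set $\Omega'\Subset\Omega\setminus\{y,a\}$ containing its support. Let $I$ be
the inversion with center $a$. We apply \eqref{one} to the set $I\Omega'$, the point
$Iy$ and the function $w\circ I$. By \eqref{inv} and Lemma \ref{lemR}(iii), a change
of variables turns the result into \eqref{two} for $\Omega'$, multiplied by $|y-a|$.
Since $R_{\Omega'}\leq R_\Omega$, we obtain \eqref{two} for such $w$.

The general case follows by approximation. Indeed, $1/R_\Omega$ is locally bounded,
and a cutoff $\psi_\eps$ that rises from $0$ to $1$ linearly in $\ln|x-y|$ on
$\{\eps^2<|x-y|<\eps\}$ satisfies
$\int|\nabla\psi_\eps|^2|x-y|^{-1}dx=4\pi/|\ln\eps|\to0$. The same applies at $a$.

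\medskip\noindent
{\bf Step 3.} Let $V$ satisfy \eqref{V} and let $u\in C_0^\infty(\Omega)$. By
monotone convergence we may assume that $V$ is bounded. We may also assume that
$B:=\int Vu^2dx>0$, since otherwise \eqref{B2} follows from Theorem A. We set
\[
 \mu=V|u|,\qquad f(x)=\frac1{4\pi}\int\frac{\mu(y)}{|x-y|}\,dy .
\]
As $\mu$ is bounded with compact support, $f$ is a positive $C^1$ function in
$\dot H^1(\R^3)$, and $-\Delta f=\mu$. We take $w=u/f$ in \eqref{two}, multiply by
$\mu(y)\mu(a)$ and integrate in $y$ and $a$. This gives
\[
 \int_\Omega f^2|\nabla w|^2dx\geq\frac1{\pi^2}\int_\Omega\frac{u^2}{R_\Omega^2}\,dx .
\]
On the other hand, by the ground state representation,
\[
 \int_\Omega|\nabla u|^2dx=\int_\Omega f^2|\nabla w|^2dx+\int_\Omega\frac\mu f\,u^2dx .
\]
It remains to see that the last integral is at least $B$. Inequality \eqref{V}
extends to $f$ by density, so that
\[
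 \|\nabla f\|_2^2=\int\mu f\,dx\leq B^{\frac12}\Big(\int Vf^2dx\Big)^{\frac12}
 \leq B^{\frac12}\|\nabla f\|_2 .
\]
Thus $\int\mu f\,dx\leq B$, and therefore
\[
 B^2=\Big(\int\mu|u|\,dx\Big)^2\leq\int\mu f\,dx\int\frac\mu f\,u^2dx
 \leq B\int\frac\mu f\,u^2dx .
\]
This proves part (ii).

\medskip\noindent
{\bf Step 4.} For $u\neq0$ let $V=S_3u^4/\|u\|_6^4$. Then $\|V\|_{3/2}=S_3$, so
\eqref{V} holds by the inequalities of H\"older and Sobolev. With this choice
\eqref{B2} becomes \eqref{B1}. The constant $\pi^{-2}=\gamma_3^2/4$ is sharp by
Theorem A(ii), and $S_3$ is the best Sobolev constant of every nonempty open set.
This proves part (i).
\end{proof}

\section{Further results}

We first compare $R_\Omega$ with the capacitary distance \eqref{dalpha}. Here
$\capa$ is the Newtonian capacity, so that
$\capa\overline{B_1}=(n-2)|\Sp^{n-1}|$.

\begin{corollary}\label{corcap}
Let $\Omega\subset\R^n$, $n\geq3$, be open and let $0<\alpha<1$. For any
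$u\in C_0^\infty(\Omega)$,
\[
 \int_\Omega|\nabla u|^2dx\geq\Big(\frac{(n-2)\gamma_n\alpha}{2n}\Big)^2
 \int_\Omega\frac{u^2}{d_\alpha^2}\,dx
 +\frac{S_n}4\Big(\int_\Omega|u|^{2^*}dx\Big)^{\frac2{2^*}}.
\]
For $n=3$ the constant $S_3/4$ may be replaced by $S_3$.
\end{corollary}

\begin{proof}
It suffices to show that $\ell/R_\Omega(x)\geq\frac{n-2}n\alpha$ for every $\ell$
satisfying the condition in \eqref{dalpha}. We may take $x=0$ and $\ell=1$. Given
$\eta$ as in \eqref{defR}, let $\psi=1-\eta$ in $\overline{B_1}$, and extend $\psi$
to $\R^n$ by its Kelvin transform. Then $\psi=1$ on
$\overline{B_1}\setminus\Omega$, and by \eqref{ray},
\[
 \alpha(n-2)|\Sp^{n-1}|\leq\int_{\R^n}|\nabla\psi|^2
 =2\int_{B_1}|\nabla\psi|^2+(n-2)\int_{\partial B_1}\psi^2\leq nE_0[\eta].\qedhere
\]
\end{proof}

Maz'ya and Shubin \cite{MS} showed that the bottom $\lambda_1(\Omega)$ of the
Dirichlet spectrum is comparable to the inverse square of a capacitary inradius. In
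terms of $R_\Omega$, the lower bound holds with a sharp constant.

\begin{theorem}\label{eig}
For any open set $\Omega\subset\R^n$, $n\geq3$,
\[
 \lambda_1(\Omega)\geq\big(\sup\nolimits_\Omega R_\Omega\big)^{-2},
\]
and the constant $1$ is the best possible.
\end{theorem}

For $n=3$, Hersch's inequality $\lambda_1(\Omega)\leq\pi^2(\sup R_\Omega)^{-2}$
\cite{Her,BF} is the sharp bound in the opposite direction.

\begin{proof}
By exhaustion we may assume that $\Omega$ is bounded and smooth. Let $u\geq0$ be a
first eigenfunction, extended by zero, with $\max u=u(x)=1$. Put
$m=\sqrt{\lambda_1}$ and $r=|z-x|$, and let $F(r)$ be the mean value of $u^2$ on
$\partial B_r(x)$. Then $F\leq1$, and near $x$ we have $1-F=O(r^2)$ and
$|\nabla u|=O(r)$. We take $\eta=e^{-mr}u$ in \eqref{defR}. Testing the equation
$-\Delta u=m^2u$ with $r^{1-n}e^{-2mr}u$, we find
\begin{align*}
 \frac{E_x[\eta]}{|\Sp^{n-1}|}
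 &=\int_0^\infty e^{-2mr}\Big(2m^2F+\frac{n-1}{2r}F'\Big)dr\\
 &\leq m+\frac{n-1}2\int_0^\infty(1-F)\Big(\frac{e^{-2mr}}r\Big)'dr\leq m .
\end{align*}
Hence $1/R_\Omega(x)\leq\sqrt{\lambda_1}$.

For the sharpness, let $\Omega_\eps$ be obtained by removing from $\R^n$ the closed
balls of capacity $\eps^n$ centered at the points of $\eps\mathbb Z^n$. We use two
facts from Cioranescu and Murat \cite{CM}, valid in any fixed ball $B$.

(a) Every $\varphi\in C_0^\infty(B)$ is the weak limit of functions
$v_\eps\in H_0^1(B\cap\Omega_\eps)$ such that
$\int|\nabla v_\eps|^2\to\int(|\nabla\varphi|^2+\varphi^2)$.

(b) If $v_\eps\in H^1_0(B\cap\Omega_\eps)$ and $v_\eps\rightharpoonup v$ in
$H_0^1(B)$, then $\liminf\int|\nabla v_\eps|^2\geq\int(|\nabla v|^2+v^2)$.

\noindent
Taking $B$ large in (a), we get $\limsup\lambda_1(\Omega_\eps)\leq1$.

Now let $x_\eps\in\Omega_\eps$, and let $\eta_\eps$ be admissible for
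$R_{\Omega_\eps}(x_\eps)$, with $E_{x_\eps}[\eta_\eps]$ bounded. By periodicity we
may assume that $x_\eps\to0$. By \eqref{ray}, a subsequence converges weakly in
$H^1_{\rm loc}(\R^n)$ to a function $\eta$ with
$\int_{B_r}|\eta-1|^2\leq Cr^{n+1}$. We apply (b) to $\varphi\eta_\eps$, with
$\varphi\in C_0^\infty(\R^n\setminus\{0\})$. The terms containing $\nabla\varphi$
converge, so that
$\liminf\int\varphi^2|\nabla\eta_\eps|^2\geq\int\varphi^2(|\nabla\eta|^2+\eta^2)$.
Let $\varphi^2$ increase to $|z|^{1-n}$, and let $\bar\eta(r)$ be the spherical mean
of $\eta$. We obtain
\[
 \liminf\frac{E_{x_\eps}[\eta_\eps]}{|\Sp^{n-1}|}\geq
 \int_0^\infty\big(\bar\eta'^{\,2}+\bar\eta^2\big)dr\geq\bar\eta(0+)^2=1 .
\]
Hence $\limsup_{\eps\to0}\sup R_{\Omega_\eps}\leq1$, which completes the proof.
\end{proof}

We finally return to the other cases of \eqref{bfl}. Let $\Omega=\{|x'|>1\}$ as in
Section 3, and let $\ell=|x'|$ be large.

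The hyperbolic radius is $W^{-2/(n-2)}$, where $W$ is the maximal solution of
$\Delta W=n(n-2)W^{\frac{n+2}{n-2}}$. A multiple of $|x'|^{-(n-2)/2}$ solves this
equation, so the hyperbolic radius is at most $C\ell$.

For the harmonic radius, note that $K=\overline{B_{2\ell}(x)}\setminus\Omega$ has
capacity at least $c\,\ell^{n-2}/\ln\ell$. By the maximum principle, $h(x,\cdot)$
dominates $(2\ell)^{2-n}$ times the capacitary potential of $K$. Hence
$h(x,x)\geq c\,\ell^{2-n}/\ln\ell$, and the harmonic radius is at most
$C\ell(\ln\ell)^{1/(n-2)}$.

With the test functions \eqref{test}, a Hardy inequality in $\Omega$ for one of these
radii would imply
\[
 \int\phi'(t)^2dt\geq c\int t^{-\beta}\phi(t)^2dt,\qquad
 \phi\in C_0^\infty(t_0,\infty),
\]
where $\beta=0$ for the hyperbolic radius and $\beta=\frac2{n-2}$ for the harmonic
one. By dilation this is false when $\beta<2$. Thus the harmonic radius in dimension
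three is the only case in which an inequality of the form \eqref{bfl} can hold, with a
positive Hardy constant, in all domains.

\end{document}
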